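# Convex integration for Lipschitz mappings by a maximum principle

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $\Omega\subset\mathbf R^n$ be a bounded open set and let $K$ be a compact subset of the space $M^{m\times n}$ of real $m\times n$ matrices. We are concerned with the existence of Lipschitz maps $u\colon\Omega\to\mathbf R^m$ which are uniformly close to a given map and satisfy
$$\nabla u(x)\in K\qquad\text{for a.e. }x\in\Omega. \tag{1}$$

Convex integration, which goes back to Nash [Na 54], Kuiper [Ku 55] and Gromov [Gr 86], produces such maps when $K$ is approached by a sequence of open sets, each contained in a suitable hull of the next. The main result of Müller and Šverák [MS 03, Theorem 3.2] says that one may use the rank-one convex hull. This hull is defined by duality, and it can be large even if no two points of $K$ differ by a matrix of rank one. We give a short proof of their theorem in its full generality (Theorem 3.2 below).

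The difficulty is that a definition by duality exhibits no oscillating maps. In [MS 03] they are obtained in stages. A Hahn–Banach argument, refining a theorem of Pedregal [Pe 93], approximates laminates by laminates of finite order near the hull. These are realized inductively by piecewise affine maps. One infinite iteration then solves open relations, and a second one solves (1). Other ways of passing to the limit are now known [DM 97], [Sy 01], [Ki 03], [Sz 14]. However, the proofs known to us of the theorem for the rank-one convex hull still obtain the oscillations from laminates.

Our proof uses no laminates, no separation theorem and no piecewise affine maps. For an open set $V$ of matrices, consider the least average of a function $f$ that can be achieved by smooth perturbations whose gradient stays in $V$. This envelope is rank-one convex in $V$, so it obeys a maximum principle. For $f=-|X|^2$ the maximum principle says that at each $A\in V$ the Dirichlet energy can be raised by essentially $\operatorname{dist}^2(A,K)$. Hence every point of continuity of the energy solves (1). The complete argument occupies Sections 2 and 3.

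The same principle shortens the best known application of the theorem: Lipschitz, nowhere $C^1$ critical points of a smooth, strongly quasiconvex integral. (Minimizers of such integrals are partially regular [Ev 86].) In [MS 03] the example requires a genericity argument for a $40\times40$ determinant, an in-approximation, and a quantitative iteration which keeps oscillations alive. For later variants see [Sz 04], [MaS 24] and [LY 26]. In Section 4 we check one linearization by hand, for an explicit integrand. Openness then follows from ellipticity, and irregularity from the envelope. Our hypothesis on perturbations of the integrand differs from the one printed in [MS 03]; see the remark after Theorem 4.1.

Several ingredients are borrowed. The envelope is a constrained form of Dacorogna's formula [Da 08], and Lemma 3.2 adapts Morrey's proof that quasiconvexity implies rank-one convexity [Mo 66]. The gluing in Lemma 2.1 is a reduced form of the gluing in [MS 03, Lemma 2.3] and in Kirchheim's localization of hulls [Ki 03]. The use of points of continuity is due to Kirchheim [Ki 03], and we follow the version with smooth subsolutions and a quadratic gain in [DS 10], [Sz 14]. A functional measuring the largest admissible oscillation appears in work of Sychev [Sy 11]. The integrand in Section 4.1 is essentially that of [MS 03], which rests on [Sv 92]. What we add is the direct passage from the maximum principle to the gain in energy, and the arguments of Sections 4.2–4.4.

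## 2. Preliminaries

A real function on an open set $V\subset M^{m\times n}$ is *rank-one convex* if it is convex on every segment $[A,B]\subset V$ with $\operatorname{rank}(B-A)=1$. We use the standard fact that a real rank-one convex function on $M^{m\times n}$ is continuous [Da 08].

For compact $C\subset M^{m\times n}$, the *rank-one convex hull* $C^{\rm rc}$ consists of the matrices $X$ such that $f(X)\le0$ for all rank-one convex $f\colon M^{m\times n}\to\mathbf R$ with $f\le 0$ on $C$. For open $U$, the hull $U^{\rm rc}$ is the union of the sets $C^{\rm rc}$ over all compact $C\subset U$. It contains $U$. It is open, because $(C+Y)^{\rm rc}=C^{\rm rc}+Y$ and $C+Y\subset U$ for small $Y$.

A map $v\colon\Omega\to\mathbf R^m$ admits a *fine $C^0$-approximation* by a family of maps if, for every continuous $\eta\colon\Omega\to(0,\infty)$, some member $u$ of the family satisfies $|u-v|<\eta$ in $\Omega$. Since $\partial\Omega$ is arbitrary, "Lipschitz in $\Omega$" means locally Lipschitz with bounded gradient. In all our constructions $u-v$, extended by zero, is Lipschitz on $\mathbf R^n$. Thus $u$ is globally Lipschitz whenever $v$ is.

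The following lemma is the only link we need between hulls and functions defined on part of the space.

**Lemma 2.1.** *Let $C$ be compact, let $V\supset C^{\rm rc}$ be bounded and open, and let $f\colon V\to\mathbf R$ be bounded and rank-one convex. If $f\le c$ on $C$, then $f\le c$ on $C^{\rm rc}$.*

*Proof.* We may take $c=0$. No point $Y\in\partial V$ lies in $C^{\rm rc}$. Hence there is a rank-one convex $g_Y\colon M^{m\times n}\to\mathbf R$ with $g_Y\le0$ on $C$ and, after multiplication by a positive constant, $g_Y(Y)>\sup f$. By compactness, the maximum $g$ of finitely many $g_Y$ exceeds $\sup f$ in a neighborhood of $\partial V$.

Define $\tilde f=\max(f,g)$ in $V$ and $\tilde f=g$ elsewhere. Then $\tilde f=g$ near $\partial V$, so $\tilde f$ is locally convex, hence convex, on each rank-one line. Since $\tilde f\le0$ on $C$, we get $f\le\tilde f\le0$ on $C^{\rm rc}$. ∎

We say that a bounded open set $V$ is *controlled* by a nonempty compact set $K$ if
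$$\sup_V f\le\max_K g \tag{2}$$
whenever $f\colon V\to\mathbf R$ is bounded and rank-one convex, $g\colon M^{m\times n}\to\mathbf R$ is continuous, and $f\le g$ in $V$.

## 3. Constructions

### 3.1. The basic construction

Fix a bounded open set $V\subset M^{m\times n}$ and let $Q=(0,1)^n$. For continuous $f\colon M^{m\times n}\to\mathbf R$ and $A\in V$ define
$$f_V(A)=\inf\Big\{\int_Q f(A+\nabla\psi)\;:\;\psi\in C_c^\infty(Q,\mathbf R^m),\ A+\nabla\psi\in V\text{ in }Q\Big\}.$$
The function $f_V$ is bounded, and $f_V\le f$. If $\psi$ is admissible for $A$, then $A+\nabla\psi(Q)$ is a compact subset of $V$, so $\psi$ is admissible for all nearby matrices. In particular $f_V$ is upper semicontinuous.

For $w\in C^1(\Omega,\mathbf R^m)$ with $\nabla w\in V$ in $\Omega$, and for continuous $\eta\colon\Omega\to(0,\infty)$, put
$$\mathcal S(w,\eta)=\{\varphi\in C_c^\infty(\Omega,\mathbf R^m):\ |\varphi|<\eta\text{ and }\nabla w+\nabla\varphi\in V\text{ in }\Omega\}.$$

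**Lemma 3.1.** *For all such $w$ and $\eta$,*
$$\inf_{\varphi\in\mathcal S(w,\eta)}\int_\Omega f(\nabla w+\nabla\varphi)\le\int_\Omega f_V(\nabla w).$$

*Proof.* Consider the finitely many open cubes $q$ of the grid $k^{-1}\mathbf Z^n$ which are contained in $\Omega$. On each of them let $g_k$ be the constant
$$\inf\Big\{\frac1{|q|}\int_qf(\nabla w+\nabla\varphi):\ \varphi\in\mathcal S(w,\eta),\ \operatorname{supp}\varphi\subset q\Big\}.$$
On the rest of $\Omega$ let $g_k=f(\nabla w)$. Perturbations in different cubes can be added, so the infimum in the lemma is at most $\int_\Omega g_k$.

Let $x\in\Omega$ lie on none of the grid hyperplanes, and let $\psi$ be admissible for $A=\nabla w(x)$. For large $k$ the point $x$ lies in one of our cubes, say $q=y+k^{-1}Q$. By continuity of $\nabla w$ and $\eta$ at $x$, the function $k^{-1}\psi(k(\cdot-y))$ belongs to $\mathcal S(w,\eta)$ for large $k$, and the corresponding average over $q$ tends to $\int_Qf(A+\nabla\psi)$. Thus $\limsup_k g_k\le f_V(\nabla w)$ almost everywhere. The $g_k$ are uniformly bounded, and Fatou's lemma finishes the proof. ∎

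**Lemma 3.2.** *The function $f_V$ is rank-one convex in $V$.*

*Proof.* Let $[A_0,A_1]\subset V$ with $A_1-A_0=a\otimes\xi\neq0$, and let $A=(1-\lambda)A_0+\lambda A_1$ with $0<\lambda<1$. Fix a small $\tau>0$. By mollifying a sawtooth we find a smooth $1$-periodic function $s$ with $-\lambda\le s'\le1-\lambda$ such that, in each period, $s'=-\lambda$ on an interval of length $1-\lambda-\tau$ and $s'=1-\lambda$ on an interval of length $\lambda-\tau$. Let $\chi\in C_c^\infty(Q)$ satisfy $0\le\chi\le1$, with $\chi=1$ on a cube of volume $1-\tau$. Set
$$\psi_k(x)=k^{-1}\chi(x)\,s(k\,\xi\cdot x)\,a.$$

The matrix $A+\nabla\psi_k$ is within $O(1/k)$ of $[A_0,A_1]$, so it lies in $V$ for large $k$. Also for large $k$, it equals $A_0$ on a set of measure at least $1-\lambda-3\tau$ and $A_1$ on a set of measure at least $\lambda-3\tau$.

Apply Lemma 3.1 in $Q$ to $w=Ax+\psi_k$. For each $\varphi\in\mathcal S(w,1)$ the sum $\psi_k+\varphi$ is admissible for $A$. Therefore
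$$f_V(A)\le\int_Qf_V(A+\nabla\psi_k)\le(1-\lambda)f_V(A_0)+\lambda f_V(A_1)+12\,\tau\sup|f_V|.$$
Now let $\tau\to0$. ∎

### 3.2. Controlled open sets

Let $v\in C^1(\Omega,\mathbf R^m)$ satisfy $\nabla v\in V$ in $\Omega$, and let $\mathcal X$ be the closure of $\mathcal S(v,\eta)$ in the supremum norm. This is a complete metric space, and it contains $0$. Its elements, extended by zero, are Lipschitz on $\mathbf R^n$ with constant at most $\operatorname{diam}V$. Consequently, convergence in $\mathcal X$ implies weak convergence of the gradients in $L^2(\Omega)$.

**Theorem 3.1.** *If $V$ is controlled by $K$, then $\nabla v+\nabla\varphi\in K$ a.e. in $\Omega$ for all $\varphi$ in a residual subset of $\mathcal X$.*

*Proof.* Take $f(X)=-|X|^2$ and fix $A\in V$. By Lemma 3.2 the function $X\mapsto f_V(X)+2A\cdot X-|A|^2$ is rank-one convex in $V$. It is bounded, and it lies below $-|X-A|^2$. Evaluating it at $X=A$ and using (2), we obtain
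$$-f_V(A)\ge|A|^2+\operatorname{dist}^2(A,K). \tag{3}$$

The energy $E(\varphi)=\int_\Omega|\nabla v+\nabla\varphi|^2$ is lower semicontinuous on $\mathcal X$. So the sets $\{E\le c\}$, $c\in\mathbf Q$, are closed, and their boundaries are nowhere dense. At any point outside these boundaries $E$ is upper semicontinuous as well. Hence $E$ is continuous at all points of a residual set.

Let $\varphi$ be such a point, and let $\varphi_k\in\mathcal S(v,\eta)$ converge to $\varphi$. Apply Lemma 3.1 to $v+\varphi_k$ with the tolerance $\min(1/k,\eta-|\varphi_k|)$. In view of (3), we get $\tilde\varphi_k\in\mathcal S(v,\eta)$ with $|\tilde\varphi_k-\varphi_k|<1/k$ and
$$E(\tilde\varphi_k)\ge E(\varphi_k)+\int_\Omega\operatorname{dist}^2(\nabla v+\nabla\varphi_k,K)-\frac1k.$$
Both energies tend to $E(\varphi)$, so the integral tends to zero. Moreover, weak convergence together with $E(\varphi_k)\to E(\varphi)$ gives $\nabla\varphi_k\to\nabla\varphi$ strongly in $L^2$. Thus $\operatorname{dist}(\nabla v+\nabla\varphi,K)=0$ almost everywhere. ∎

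### 3.3. Closed relations and in-approximations

A sequence of open sets $U_i\subset M^{m\times n}$ is an *in-approximation* of $K$ if $U_i\subset U_{i+1}^{\rm rc}$ for all $i$ and $\sup_{X\in U_i}\operatorname{dist}(X,K)\to0$.

**Theorem 3.2** (Müller–Šverák). *Let $\{U_i\}_{i\ge1}$ be an in-approximation of a compact set $K\subset M^{m\times n}$, and let $v\in C^1(\Omega,\mathbf R^m)$ satisfy $\nabla v\in U_1$ in $\Omega$. Then $v$ admits a fine $C^0$-approximation by Lipschitz solutions of* (1).

*Proof.* We may assume that $\Omega$ is nonempty, and then so are all $U_i$ and $K$. The set $V=\bigcup_iU_i^{\rm rc}$ is open and contains $U_1$.

Suppose that a function $f$ on $V$ satisfies
$$\sup_{U_i^{\rm rc}}f=\sup_{U_i}f\qquad\text{for all }i, \tag{4}$$
and that $f\le g$ in $V$ with $g$ continuous on $M^{m\times n}$. Since $U_i\subset U_{i+1}^{\rm rc}$, the quantities in (4) are nondecreasing in $i$. Therefore
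$$\sup_Vf=\lim_{i\to\infty}\,\sup_{U_i}f\le\limsup_{i\to\infty}\,\sup_{U_i}g\le\max_Kg.$$

By the definition of the hull, (4) holds for the convex function $f(X)=|X|$. Taking $g=f$, we see that $V$ is bounded. Lemma 2.1 now shows that (4) holds for every bounded rank-one convex $f$ on $V$. Hence $V$ is controlled by $K$.

Given $\eta$, apply Theorem 3.1 with $\eta/2$. By Baire's theorem we obtain a solution $u=v+\varphi$ of (1) with $|u-v|\le\eta/2$. ∎

## 4. Applications to elliptic systems

In this section $m=n=2$, except that the auxiliary maps $w$ take values in $\mathbf R^4$. A continuous function $F\colon M^{2\times2}\to\mathbf R$ is *quasiconvex* if $\int(F(A+\nabla\varphi)-F(A))\ge0$ for all $A$ and all $\varphi\in C^\infty_c(\mathbf R^2,\mathbf R^2)$. Such a function is rank-one convex [Mo 66]. It is *strongly quasiconvex* if $F-\gamma|X|^2$ is quasiconvex for some $\gamma>0$. A Lipschitz map is *piecewise $C^1$* if it is $C^1$ on an open set of full measure. We study the equation
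$$\operatorname{div}DF(\nabla u)=0. \tag{5}$$
Put
$$A_1=\operatorname{diag}(4,0),\quad A_2=\operatorname{diag}(2,4),\quad A_3=\operatorname{diag}(-2,2),\quad A_4=\operatorname{diag}(0,-2).$$

**Theorem 4.1.** *There is a smooth, strongly quasiconvex $F_0\colon M^{2\times2}\to\mathbf R$ with bounded second derivatives such that, for every $r\in(0,1]$, there are $\varepsilon,\delta>0$ with the following property. Let $F\in C^2(M^{2\times2})$ satisfy*
$$|DF-DF_0|\le\delta,\qquad|D^2F-D^2F_0|\le\delta\qquad\text{in }B_j=\{|X-A_j|<r\},\quad j=1,\dots,4.$$
*Then every piecewise $C^1$ map $v\colon\Omega\to\mathbf R^2$ with $|\nabla v|<\varepsilon$ a.e. admits a fine $C^0$-approximation by Lipschitz weak solutions of* (5) *which are not $C^1$ in any nonempty open subset of $\Omega$.*

*Remark.* In [MS 03, Theorem 4.1] the two inequalities are printed only for the four points $A_j$. We impose them on fixed, arbitrarily small balls, and we make no claim about the pointwise formulation. A perturbation of $F$ generally moves the underlying configuration away from the $A_j$, so both our argument and that of [MS 03] use the values of $DF$ at nearby points.

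We begin by writing (5) in the form (1). Let
$$J=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad T=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\theta X=TXJ^t=\begin{pmatrix}-X_{22}&X_{21}\\-X_{12}&X_{11}\end{pmatrix}.$$
The linear map $\theta$ is orthogonal and skew, and $\theta(A_j-I)=A_{j+1}-I$ with indices modulo $4$. With $\sigma=11/2$ we set
$$N_F(X)=DF(X)-\sigma\theta(X-I),\qquad M_F(X)=\begin{pmatrix}X\\N_F(X)J\end{pmatrix}\in M^{4\times2}.$$
Suppose that $w=(u,\tilde u)$ is Lipschitz and $\nabla w=M_F(\nabla u)$ a.e. Then $DF(\nabla u)=\nabla\tilde u\,J^t+\sigma\theta(\nabla u-I)$. Both terms on the right are divergence-free, so $u$ solves (5).

The plan is to find a bounded open set in $M^{4\times2}$ which contains $0$ and is controlled by
$$K=M_F(\bar B_1\cup\dots\cup\bar B_4).$$

### 4.1. Quasiconvex functions

**Lemma 4.1.** *There are $\kappa\ge5$ and a smooth $F_0$ with bounded second derivatives such that $F_0-\frac14|X|^2$ is quasiconvex, $N_{F_0}(A_j)=0$, and*
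$$D^2F_0(A_j)(X,X)=|X|^2\pm20X_{11}X_{22}-5(X_{12}\pm X_{21})^2+2\kappa(X_{12}^2+X_{21}^2). \tag{6}$$
*The upper signs hold for odd $j$ and the lower signs for even $j$.*

*Proof.* All integrals and $L^2$ norms in this proof are taken over $\mathbf R^2/\mathbf Z^2$. For symmetric $S$ let $h_0(S)=\det S$ if $S\ge0$, and $h_0(S)=0$ otherwise. We first recall why
$$\int h_0(S+\nabla^2p)\ge h_0(S) \tag{7}$$
for smooth periodic $p$ [Sv 92]. Only the case $S>0$ needs an argument. For each $\xi\in\mathbf R^2$ the function $\frac12x\cdot Sx+p(x)-\xi\cdot x$ attains its minimum. So $x\mapsto Sx+\nabla p(x)$ maps the set $\{S+\nabla^2p\ge0\}\subset\mathbf R^2/\mathbf Z^2$ onto $\mathbf R^2/S\mathbf Z^2$. The area formula gives (7).

Let $h$ be the convolution of $10\max(h_0,|S|^2-50)$ with an even mollifier of small support. Property (7) passes to $h$. For large $S$ we have $h=10|S|^2+\text{const}$, so $\Lambda=\sup|D^2h|$ is finite. With $H=\operatorname{diag}(\frac54,-\frac54)$, the matrices $A_j-I-H$ are
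$$\operatorname{diag}(\tfrac74,\tfrac14),\quad\operatorname{diag}(-\tfrac14,\tfrac{17}4),\quad\operatorname{diag}(-\tfrac{17}4,\tfrac94),\quad\operatorname{diag}(-\tfrac94,-\tfrac74).$$
Hence $h=10\det+\text{const}$ near the first of them, and $h=0$ near the other three.

Write $X_{\rm s}$ and $X_{\rm a}$ for the symmetric and skew parts of $X$. Put $\kappa=8\Lambda^2+\Lambda+5$ and
$$G(X)=h(X_{\rm s}-H)+\tfrac1{16}|X|^2+\tfrac\kappa2|X_{\rm a}|^2.$$
We claim that $\int G(A+\nabla\varphi)\ge G(A)$ for all smooth periodic $\varphi$. Decompose $\varphi=\nabla p+J\nabla q+\text{const}$ and let $Y=(J\nabla^2q)_{\rm s}$, so that $(\nabla\varphi)_{\rm s}=\nabla^2p+Y$. Integration by parts gives $\|\nabla^2p\|\le\|\nabla\varphi\|$ and $\|Y\|^2=\frac12\|\Delta q\|^2=\|(\nabla\varphi)_{\rm a}\|^2$. For $S=A_{\rm s}-H$, Taylor's formula yields
$$h(S+\nabla^2p+Y)\ge h(S+\nabla^2p)+Dh(S)\cdot Y-\Lambda|\nabla^2p||Y|-\tfrac\Lambda2|Y|^2.$$
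Since $\int Y=0$, we deduce from (7) for $h$ that
$$\int h(S+(\nabla\varphi)_{\rm s})\ge h(S)-\tfrac1{16}\|\nabla\varphi\|^2-(4\Lambda^2+\tfrac\Lambda2)\|(\nabla\varphi)_{\rm a}\|^2.$$
The quadratic terms of $G$ make up for the loss, which proves the claim.

The gradient of $T\varphi(J^tx)$ is $(\theta\nabla\varphi)(J^tx)$, so the claim also holds for $G\circ\theta^k$. By scaling and periodic extension, these functions are quasiconvex. Define $F_0$ by
$$F_0(I+X)=\tfrac14|X|^2+\sum_{k=0}^3G(\theta^kX).$$
Then $F_0-\frac14|X|^2$ is quasiconvex and $D^2F_0$ is bounded. For $I+X$ near $A_1$ we have, up to a constant,
$$F_0(I+X)=\tfrac12|X|^2+10(X_{11}-\tfrac54)(X_{22}+\tfrac54)-\tfrac52(X_{12}+X_{21})^2+\kappa(X_{12}^2+X_{21}^2).$$
This gives $DF_0(A_1)=\operatorname{diag}(\frac{11}2,\frac{33}2)=\sigma\theta(A_1-I)$, and (6) for $j=1$. The other cases follow from $F_0(I+\theta X)=F_0(I+X)$. ∎

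### 4.2. Deformations of $T_4$-configurations

The matrices $M_{F_0}(A_j)$ form a $T_4$-configuration in the sense of [Sch 74], [Ta 93], and $0$ is one of its inner vertices. We show that every small matrix is such a vertex. The calculation is short because we look for the configuration inside an affine copy of $M^{2\times2}$.

**Lemma 4.2.** *Given $r$, there are $\varepsilon,\delta\in(0,\frac12)$ such that the following holds for every $F$ as in Theorem 4.1 and every $Z\in M^{4\times2}$ with $|Z|<2\varepsilon$. There exist $X_j\in B_j$ and $t_j\in(0,1)$ for which the matrices*
$$Z_1=Z,\qquad Z_{j+1}=(1-t_j)Z_j+t_jM_F(X_j)\quad(j=1,\dots,4)$$
*satisfy $\operatorname{rank}(M_F(X_j)-Z_j)\le1$ and $Z_5=Z$.*

*Proof.* Write $Z=\binom{P}{RJ}$. Our unknowns are $\xi=(X_1,\dots,X_4,t_1,\dots,t_4,\Gamma)\in\mathbf R^{24}$, where $\Gamma\in M^{2\times2}$. Set $P_1=P$ and $P_{j+1}=(1-t_j)P_j+t_jX_j$, and consider the $24$ equations
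$$N_F(X_j)-\theta(\Gamma(X_j-P))-R=0,\qquad\det(X_j-P_j)=0,\qquad P_5-P=0.$$
We abbreviate them to $\Phi_F(\xi,Z)=0$. It suffices to solve them. Indeed, the affine map
$$X\mapsto\begin{pmatrix}X\\RJ+T\Gamma(X-P)\end{pmatrix}$$
preserves the rank of differences, and for a solution it sends $P$ to $Z$, $X_j$ to $M_F(X_j)$, and hence $P_j$ to $Z_j$.

For $F=F_0$ and $Z=0$ a solution $\xi_0$ is given by $X_j=A_j$, $t_j=\frac12$, $\Gamma=0$. The differences $A_j-P_j$ are then $\operatorname{diag}(4,0)$, $\operatorname{diag}(0,4)$, $\operatorname{diag}(-4,0)$, $\operatorname{diag}(0,-4)$. We show that $\Psi=\Phi_{F_0}(\cdot,0)$ has invertible derivative at $\xi_0$. With $L_j=D^2F_0(A_j)-\sigma\theta$, an element of the kernel satisfies
$$L_j\dot X_j=\theta(\dot\Gamma A_j), \tag{8}$$
$$(\dot X_j-\dot P_j)_{22}=0\quad(j\text{ odd}),\qquad(\dot X_j-\dot P_j)_{11}=0\quad(j\text{ even}), \tag{9}$$
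$$\dot P_{j+1}=\tfrac12(\dot P_j+\dot X_j)+\dot t_j(A_j-P_j),\qquad\dot P_1=\dot P_5=0. \tag{10}$$

By (6), $L_j$ preserves both the diagonal and the off-diagonal matrices. On the former it acts by
$$\operatorname{diag}(x,y)\mapsto\operatorname{diag}\big(x+(\pm10+\sigma)y,\ y+(\pm10-\sigma)x\big),$$
with determinant $\sigma^2-99\ne0$. On the latter its symmetric part is positive definite, as $\kappa\ge5$. So $L_j$ is invertible.

Equations (9) and (10) give $(\dot X_1)_{22}=0$ and $(\dot X_4)_{11}=0$. The diagonal parts of $\theta(\dot\Gamma A_1)$ and $\theta(\dot\Gamma A_4)$ are $\operatorname{diag}(0,4\dot\Gamma_{11})$ and $\operatorname{diag}(2\dot\Gamma_{22},0)$. Hence (8) for $j=1$ gives first $(\dot X_1)_{11}=0$ and then $\dot\Gamma_{11}=0$. In the same way, (8) for $j=4$ gives $\dot\Gamma_{22}=0$. Thus $\dot\Gamma$ is off-diagonal, and by (8) so are all $\dot X_j$.

The off-diagonal part of (10) now reads $\dot X_1+2\dot X_2+4\dot X_3+8\dot X_4=0$. We have $L_1=L_3$, $L_2=L_4$ and $A_1+4A_3=-(2A_2+8A_4)=\operatorname{diag}(-4,8)$. So (8) yields
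$$(L_1^{-1}-L_2^{-1})\,\theta\big(\dot\Gamma\operatorname{diag}(-4,8)\big)=0.$$
On off-diagonal matrices $L_1-L_2$ is the invertible map $X\mapsto-10X^t$, and therefore $L_1^{-1}-L_2^{-1}$ is invertible there. It follows that $\dot\Gamma=0$ and $\dot X_j=0$. Finally, (9) and (10) give $\dot t_1=0,\dots,\dot t_4=0$ in turn.

By the inverse function theorem, $\Psi$ has a continuous local inverse on a closed ball $D$ centered at $0$. We take $D$ so small that $X_j\in B_j$ and $0<t_j<1$ on $\Psi^{-1}(D)$. If $\varepsilon$ and $\delta$ are small, then $|\Phi_F(\cdot,Z)-\Psi|$ is at most the radius of $D$ on $\Psi^{-1}(D)$. Thus $y\mapsto y-\Phi_F(\Psi^{-1}(y),Z)$ maps $D$ into itself. Brouwer's theorem gives a fixed point, and hence a zero of $\Phi_F(\cdot,Z)$. ∎

### 4.3. The controlled set

Fix $\varepsilon$, $\delta$ and $F$ as in Lemma 4.2, and let $B=B_1\cup\dots\cup B_4$. Define $V_0=\{Z\in M^{4\times2}:|Z|<2\varepsilon\}$,
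$$V_{k+1}=\{(1-t)Z+tM:\ Z\in V_k,\ M\in M_F(B),\ \operatorname{rank}(M-Z)\le1,\ 0\le t<1\},$$
and $V=\bigcup_kV_k$.

**Lemma 4.3.** *The set $V$ is bounded, open and controlled by $K$. If $f\colon V\to(-\infty,0]$ is bounded, rank-one convex and negative on $V_0$, then it is negative on $V$.*

*Proof.* The set $V$ is bounded because it lies in the convex hull of $V_0\cup K$.

Since $F_0-\frac14|X|^2$ is rank-one convex and $\delta<\frac12$, we have $D^2F(X)(Y,Y)>0$ for $X\in B$ and $\operatorname{rank}Y=1$. For a unit vector $\nu\in\mathbf R^2$ consider the map
$$\Pi_\nu\colon B\times\mathbf R^4\to M^{4\times2},\qquad\Pi_\nu(X,a)=M_F(X)+a\otimes\nu.$$
If $(\dot X,\dot a)$ is in the kernel of its derivative, with $\dot a=(a',a'')$, then
$$\dot X=-a'\otimes\nu,\qquad D^2F(X)\dot X-\sigma\theta\dot X=-a''\otimes J\nu.$$
Taking the scalar product of these two equations gives $D^2F(X)(\dot X,\dot X)=0$. So $\dot X=0$ and $\dot a=0$. Hence $\Pi_\nu$ is an open map. Now $V_{k+1}$ is the union, over $\nu$ and $t\in[0,1)$, of the sets
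$$\Pi_\nu\big(\{(X,(1-t)a):\ \Pi_\nu(X,a)\in V_k\}\big).$$
By induction all $V_k$ are open.

Let $f$ and $g$ be as in (2). Subtracting a constant, we may assume $\max_Kg=0$. Let $Z$, $M$ and $t$ be as in the definition of $V_{k+1}$. The function $f$ is convex on the segment $[Z,M)\subset V$, and its upper limit at $M$ is at most $g(M)\le0$. Therefore
$$f((1-t)Z+tM)\le(1-t)f(Z). \tag{11}$$
For $Z\in V_0$ we apply this four times along the cycle of Lemma 4.2 and find $f(Z)\le f(Z)\prod_j(1-t_j)$. Hence $f\le0$ on $V_0$, and by (11) on every $V_k$. This proves (2).

The last assertion follows by induction from (11), used with $g=0$. ∎

### 4.4. Solutions with nowhere continuous gradients

*Proof of Theorem 4.1.* Let $\Omega'\subset\Omega$ be an open set of full measure in which $v$ is $C^1$. The map $w_0=(v,0)$ satisfies $\nabla w_0\in V_0$ in $\Omega'$. Given a continuous $\eta\colon\Omega\to(0,\infty)$, form the set $\mathcal S=\mathcal S(w_0,\eta/2)$ on $\Omega'$ and its closure $\mathcal X$. For $\varphi\in\mathcal X$ the map $w_0+\varphi$ is Lipschitz in $\Omega$. By Theorem 3.1 and Lemma 4.3, its gradient lies in $K$ a.e. for a residual set of $\varphi$.

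Let $C_j\subset M^{4\times2}$ be the set of matrices whose upper block belongs to $\bar B_j$. The sets $C_j$ are closed, convex and pairwise disjoint. They do not meet $V_0$, since $|A_j|\ge2$. For a disc $\Delta\subset\Omega'$ with rational center and radius, put
$$\mathcal N(\Delta,j)=\{\varphi\in\mathcal X:\ \nabla w_0+\nabla\varphi\in C_j\text{ a.e. in }\Delta\}.$$
This set is closed, because $C_j$ is closed and convex and gradients converge weakly.

To see that it is nowhere dense, take $f=-\operatorname{dist}(\cdot,C_j)$. Then $f_V\le f\le0$, and $f<0$ on $V_0$. Lemmas 3.2 and 4.3 show that $f_V<0$ on all of $V$. Given $\varphi\in\mathcal S$, Lemma 3.1 applied in $\Delta$ provides $\tilde\varphi\in\mathcal S$, arbitrarily close to $\varphi$, with
$$\int_\Delta f(\nabla w_0+\nabla\tilde\varphi)<0.$$
Thus $\tilde\varphi\notin\mathcal N(\Delta,j)$. As $\mathcal S$ is dense in $\mathcal X$, the closed set $\mathcal N(\Delta,j)$ has empty interior.

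By Baire's theorem there is a $\varphi\in\mathcal X$ which lies in none of the sets $\mathcal N(\Delta,j)$ and for which $w=w_0+\varphi$ satisfies $\nabla w\in K$ a.e. Write $w=(u,\tilde u)$. Then $u$ is a Lipschitz weak solution of (5), and $|u-v|<\eta$. If $u$ were $C^1$ in a nonempty open set, it would be $C^1$ in one of the discs $\Delta$. The connected set $\nabla u(\Delta)$ would lie in $\bar B_1\cup\dots\cup\bar B_4$, and hence in a single $\bar B_j$. This contradicts $\varphi\notin\mathcal N(\Delta,j)$. ∎
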